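\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\Fw}{\mathfrak{w}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Big theta lifts and real Fourier--Jacobi models]{Big theta lifts and Fourier--Jacobi models for real symplectic-metaplectic groups}
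\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the basic tempered case of the local Gan--Gross--Prasad conjecture for real symplectic-metaplectic groups, a theorem of C.~Chen, R.~Chen and J.~Zou. By taking a limit of matrix coefficients in the stable range, we show that the big theta lifts in the argument of Gan--Ichino and Atobe are zero or irreducible over $\BR$. A single seesaw identity then reduces the theorem to the case of Bessel models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new and shorter proof of the main theorem of \cite{CCZ}, which is the basic tempered case of the local Gan--Gross--Prasad conjecture \cite{GGP} for real symplectic-metaplectic groups.

Fix a real symplectic space $W$ of dimension $2n$ and a non-trivial unitary character $\psi$ of $\BR$. Write $\Mp(W)$ for the metaplectic double cover of $\Sp(W)$ and $\omega_\psi$ for its Weil representation. Given irreducible Casselman--Wallach representations $\pi$ of $\Sp(W)$ and $\wt\pi$ of $\Mp(W)$, the latter genuine, put
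\[
m(\pi\boxtimes\wt\pi)=\dim\Hom_{\Mp(W)}(\pi\boxtimes\wt\pi,\omega_\psi),
\]
where $\Mp(W)$ acts diagonally. The local Langlands correspondence, recalled in Section~\ref{s:LLC}, sorts these representations into packets and labels them by characters $\eta_\pi$ and $\eta_{\wt\pi}$ of component groups.

\begin{thm}\label{main}
Let $\phi$ and $\wt\phi$ be tempered L-parameters of $\Sp(W)$ and $\Mp(W)$.
\begin{enumerate}
\item \textbf{Multiplicity one:} We have
\[
\sum_{\pi\in\Pi_\phi}\ \sum_{\wt\pi\in\Pi_{\wt\phi}} m(\pi\boxtimes\wt\pi)=1.
\]
\item \textbf{Epsilon dichotomy:} The pair with non-zero multiplicity satisfies $\eta_\pi\times\eta_{\wt\pi}=\eta_{\wt\phi}\times\eta_\phi$, where the right-hand side is the character defined by root numbers in \S\ref{s:char}.
\end{enumerate}
\end{thm}

Earlier work deduces statements of this kind from the conjecture for Bessel models by means of the theta correspondence.
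\begin{itemize}
\item Over $p$-adic fields, Gan--Ichino \cite{GI16} treated unitary groups and Atobe \cite{At} treated symplectic-metaplectic groups. Both use a seesaw in (almost) equal rank, together with the irreducibility of the big theta lifts of tempered representations \cite[Appendix C]{GI14}.
\item For real unitary groups, the conjecture for Fourier--Jacobi models is a theorem of Xue \cite{Xu}.
\item For real special orthogonal groups, the tempered Bessel case is due to Luo \cite{Lu} and Chen--Luo \cite{CL}. Chen, Chen and Zou \cite{CCZ} derived Theorem~\ref{main} from it. The reduction of the general conjecture to the basic tempered case is in \cite{Ch}.
\end{itemize}

The irreducibility of the big theta lifts over $\BR$ was not available to the authors of \cite{CCZ}. They move the seesaw to the stable range, where Loke and Ma \cite{LM} had proved irreducibility. This leads to two non-tempered branching problems, one for uniqueness and one for existence, and each is brought back to the tempered case by its own induction. The inductions rely on orbit-by-orbit Schwartz analysis, a vanishing theorem from \cite{Ch}, and parabolic induction for Jacobi groups.

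We show that the irreducibility itself descends from the stable range, so that these steps are not needed.

\begin{thm}\label{irr-intro}
Let $V$ and $V'$ be real quadratic spaces of dimensions $2n+2$ and $2n+1$. The smooth big theta lift of an irreducible tempered representation, from $\Sp(W)$ to $\Or(V)$ or from $\Or(V')$ to $\Mp(W)$, is zero or irreducible.
\end{thm}

Here is the strategy. Integration of matrix coefficients gives a positive semi-definite form on the big theta lift, and by Howe duality it is enough to show that its radical is zero. Take a vector $x$ in the radical and a continuous functional $\ell$, and lift both to the stable range. We then compute the leading term of one matrix coefficient along a one-parameter subgroup in two ways. The first computation gives zero, and the second detects $\ell(x)$. Both use only dominated convergence.

Several ingredients are borrowed. The seesaw is that of \cite{GI16,At}, and the idea of bringing \cite{LM} to bear on this problem comes from \cite{CCZ}. The form is due to J.-S.~Li \cite{Li}, and the quotient by its radical was known to be the small theta lift (see \cite[Theorem 3.5]{GMS}). The map between two levels of the Witt tower is the one behind Kudla's induction principle \cite{Ku86}. Recovering a representation of a Levi subgroup from a limit of matrix coefficients goes back to Langlands \cite{La}. The new point, to our knowledge, is the vanishing of the radical. In a related direction, Geng and Wu \cite{GW} have shown that the small theta lift occurs exactly once in the big one, and have announced applications to irreducibility. We do not use their result.

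We use none of the results proved in \cite{CCZ} or \cite{Ch}. Like \cite{CCZ}, we rely on the Bessel case, on Howe duality, on the description of the small theta lifts in (almost) equal rank, and on \cite{LM}. The ingredients we add are the standard bound for tempered matrix coefficients and the positivity of Li's form.

Sections~\ref{s:LLC} and~\ref{s:GGP} fix the parametrizations and state the Bessel case. Section~\ref{s:prelim} collects known facts about theta lifts. Theorem~\ref{irr-intro} is proved in Section~\ref{s:irr}, and Theorem~\ref{main} in Section~\ref{s:FJ}.

\subsection*{Notation}
We assume $n\geq1$, the case $n=0$ being trivial. Unless stated otherwise, representations are smooth Fr\'echet representations of moderate growth, linear maps are continuous, and $\otimes$ is the completed projective tensor product. The set of irreducible Casselman--Wallach representations of $G$ is $\Irr(G)$, and $\pi^\vee$ is the contragredient of $\pi$. For a representation $E$ of $G$, we write $E_G$ for its quotient by the closed span of the vectors $gx-x$. The discriminant of a quadratic space of signature $(p,q)$ is $(-1)^{\lfloor (p+q)/2\rfloor+q}$.

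\section{Local Langlands correspondence}\label{s:LLC}

We follow \cite[\S\S8--12]{GGP}, with the same normalizations as \cite[\S2]{CCZ}. In this section $V'$ and $V$ range over the quadratic spaces of discriminant $1$ and of dimensions $2n+1$ and $2n+2$ respectively.

\subsection{Classical groups}
We view a tempered L-parameter as a self-dual representation of the Weil group of $\BR$ with bounded image.
\begin{itemize}
\item For $\Sp(W)$ it is an orthogonal representation $N$ of dimension $2n+1$ with trivial determinant.
\item For $\SO(V')$ it is a symplectic representation $M$ of dimension $2n$.
\item For $\SO(V)$ we only need the parameters $N_1=N\oplus\mathbf 1$, with $N$ as above.
\end{itemize}
Let $A_N^+$, $A_M$ and $A_{N_1}^+$ be the component groups of the centralizers in $\SO(N)$, $\Sp(M)$ and $\SO(N_1)$. There is a natural inclusion $A_N^+\subset A_{N_1}^+$. For a semisimple element $b$ of the centralizer, $N^b$ denotes its $(-1)$-eigenspace, and similarly for $M$ and $N_1$. The formula $\delta_N(b)=\det(N^b)(-1)$ defines a quadratic character of $A_N^+$. It is the restriction of the analogous character $\delta_{N_1}$ of $A_{N_1}^+$.

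Let $\Fw$ be the Whittaker datum of $\Sp(W)$ attached to $\psi$. The split form of $\SO(V')$ has a single Whittaker datum $\Fw'$. The split form of $\SO(V)$ has two, $\Fw_1$ and $\Fw_{-1}$, indexed by the discriminant of a non-isotropic line. By \cite{La,Sh,Vo}, the parameters above have packets of irreducible tempered representations, and there are bijections
\[
\CJ_\Fw:\Pi_N\to\widehat{A_N^+},\qquad
\CJ_{\Fw'}:\bigsqcup_{V'}\Pi_M(\SO(V'))\to\widehat{A_M},\qquad
\CJ_{\Fw_{\pm1}}:\bigsqcup_{V}\Pi_{N_1}(\SO(V))\to\widehat{A_{N_1}^+}.
\]
If $\phi$ corresponds to $N$, then $\Pi_\phi=\Pi_N$ and $\eta_\pi=\CJ_\Fw(\pi)$. By \cite[Theorems 3.3 and 4.9]{Kal}, the packet $\Pi_N$ is stable under $\pi\mapsto\pi^\vee$, and
\begin{equation}\label{kaletha}
\CJ_\Fw(\pi^\vee)=\CJ_\Fw(\pi)\,\delta_N,\qquad
\CJ_{\Fw_1}(\sigma)=\CJ_{\Fw_{-1}}(\sigma)\,\delta_{N_1}
\end{equation}
for $\pi\in\Pi_N$ and $\sigma\in\Pi_{N_1}(\SO(V))$.

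\subsection{Metaplectic groups}
Each $\sigma'\in\Irr(\SO(V'))$ has two extensions to $\Or(V')=\SO(V')\times\{\pm1\}$.

\begin{thm}[Adams--Barbasch \cite{AB}]\label{AB}
Exactly one of the two extensions of $\sigma'$ has a non-zero theta lift $\wt\pi$ to $\Mp(W)$ with respect to $\psi$. The map $\sigma'\mapsto\wt\pi$ is a bijection from $\bigsqcup_{V'}\Irr(\SO(V'))$ onto the set $\Irr_\gen(\Mp(W))$ of irreducible genuine representations.
\end{thm}

A tempered L-parameter $\wt\phi$ of $\Mp(W)$ is by definition a parameter $M$ as above. Its packet $\Pi_{\wt\phi}$ is the image of $\bigsqcup_{V'}\Pi_M(\SO(V'))$ under this bijection, and $\eta_{\wt\pi}=\CJ_{\Fw'}(\sigma')$.

\section{Local Gan--Gross--Prasad conjecture}\label{s:GGP}

Fix tempered parameters $\phi$ and $\wt\phi$, and let $N$, $N_1$ and $M$ be as in Section~\ref{s:LLC}.

\subsection{Distinguished characters}\label{s:char}
The characters of $A_M$ and $A_{N_1}^+$ in \cite[\S17]{GGP} are
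\begin{align*}
\eta_{N_1}(a)&=\epsilon(M^a\otimes N_1,\psi)\,\det(M^a)(-1)^{\frac{\dim N_1}{2}}\,\det(N_1)(-1)^{\frac{\dim M^a}{2}},\\
\eta_M(b)&=\epsilon(M\otimes N_1^b,\psi)\,\det(M)(-1)^{\frac{\dim N_1^b}{2}}\,\det(N_1^b)(-1)^{\frac{\dim M}{2}},
\end{align*}
where $\epsilon$ is the local root number. In Theorem~\ref{main}, $\eta_\phi=\eta_{N_1}$ and $\eta_{\wt\phi}=\eta_M|_{A_N^+}$.

\subsection{Special orthogonal case}
Let $L$ be the negative definite line. If $V'$ has dimension $2n+1$ and discriminant $1$, then $V'\oplus L$ also has discriminant $1$.

\begin{thm}[Luo \cite{Lu}, Chen--Luo \cite{CL}]\label{bessel}
Consider the triples $(V',\sigma,\sigma')$ in which $V'$ has dimension $2n+1$ and discriminant $1$, $\sigma\in\Pi_{N_1}(\SO(V'\oplus L))$ and $\sigma'\in\Pi_M(\SO(V'))$. The space
\[
\Hom_{\SO(V')}(\sigma\otimes\sigma',\BC)
\]
is non-zero for exactly one triple. For that triple it is one-dimensional, $\CJ_{\Fw_1}(\sigma)=\eta_M$ and $\CJ_{\Fw'}(\sigma')=\eta_{N_1}$.
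\end{thm}

\section{Preliminaries}\label{s:prelim}

\subsection{Smoothing of functionals}
The following fact is standard.

\begin{lem}\label{smoothing}
Let $\Pi$ be a Casselman--Wallach representation of a real reductive group $H$, with a continuous invariant inner product. For each continuous functional $\Lambda$ on $\Pi$ and each $f\in C_c^\infty(H)$, there is $y\in\Pi$ with $\Lambda(\Pi(f)z)=\langle z,y\rangle$ for all $z\in\Pi$.
\end{lem}

\begin{proof}
By the Casselman--Wallach theorem \cite[Chapter 11]{Wa}, $\Pi$ is the Fr\'echet space of smooth vectors in its Hilbert completion. By Hahn--Banach, $\Lambda(z)=\sum_i\langle D_iz,w_i\rangle$ for finitely many $D_i$ in the enveloping algebra and $w_i$ in the completion. We have $D_i\Pi(f)=\Pi(f_i)$ with $f_i\in C_c^\infty(H)$. The vector $y=\sum_i\Pi(f_i)^*w_i$ is smooth and has the required property.
\end{proof}

\subsection{Local theta lifts}\label{s:theta}
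To treat both directions at once, let $(U,U')$ be a pair of real spaces of one of the following kinds. We put $d=\dim U$ and $d'=\dim U'$.
\begin{itemize}
\item[(A)] $U=W$, and $U'$ is quadratic of even dimension $d'\geq 2n+2$. Here $G=\Sp(U)$ and $G'=\Or(U')$.
\item[(B)] $U$ is quadratic of dimension $2n+1$, and $U'$ is symplectic of dimension $d'\geq2n$. Here $G=\Or(U)$ and $G'=\Mp(U')$.
\end{itemize}
Let $\omega=\omega_{U,U'}$ be the smooth Weil representation of $G\times G'$ attached to $\psi$, with the usual splitting \cite{Ku94}. The big theta lift of $\pi\in\Irr(G)$ is the representation
\[
\Theta(\pi)=\Theta_{U'}(\pi)=(\omega\otimes\pi^\vee)_G
\]
of $G'$. The same construction with the Fock model and Harish-Chandra modules gives a module $\Theta^\alg(\pi)$.

\subsubsection{Howe duality}
By \cite[Theorem 2.1]{Ho}, $\Theta^\alg(\pi)$ has finite length, and it has a unique irreducible quotient if it is non-zero. The Fock model is dense in $\omega$. Hence $\Theta(\pi)$ is a Casselman--Wallach representation whose Harish-Chandra module is a quotient of $\Theta^\alg(\pi)$. In particular, a non-zero $\Theta(\pi)$ has a unique irreducible quotient $\theta(\pi)=\theta_{U'}(\pi)$. We put $\theta(\pi)=0$ if $\Theta(\pi)=0$.

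By \cite{BS}, $\Theta(\pi)\neq0$ whenever $\Theta^\alg(\pi)\neq0$. So results on small theta lifts of Harish-Chandra modules, such as Theorem~\ref{AB} and the next theorem, hold for $\theta$.

\subsubsection{Almost equal rank}
The following case of Prasad's conjecture is due to M{\oe}glin \cite{Mo} and Paul \cite{Pa}. For its formulation in terms of L-parameters, see \cite[Theorem 6.11]{CZ} and \cite[Theorem 8.1]{Kak}.

\begin{thm}\label{prasad}
Let $V$ be a quadratic space of dimension $2n+2$ and discriminant $1$, and let $N$ be a tempered parameter of $\Sp(W)$.
\begin{enumerate}
\item If $\pi\in\Pi_N$ and $\theta_V(\pi)\neq0$, then $\sigma=\theta_V(\pi)|_{\SO(V)}$ is irreducible, belongs to $\Pi_{N_1}(\SO(V))$, and satisfies $\CJ_{\Fw_{-1}}(\sigma)|_{A_N^+}=\CJ_\Fw(\pi)$.
\item Every $\sigma\in\Pi_{N_1}(\SO(V))$ is obtained in this way.
\end{enumerate}
\end{thm}

\subsubsection{Stable range}
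We need one result about spaces $U'$ of large Witt index.

\begin{thm}[Loke--Ma {\cite[Theorem A]{LM}}]\label{LM}
Suppose that the Witt index of $U'$ is greater than $d$ and that $\pi\in\Irr(G)$ is unitarizable. Then $\Theta^\alg(\pi)$ is irreducible. Hence so is $\Theta(\pi)$.
\end{thm}

\subsection{Integration of matrix coefficients}\label{s:Li}
Let $\pi\in\Irr(G)$ be tempered and put $E=\omega\otimes\pi^\vee$. The inner products on the two factors give a continuous $G\times G'$-invariant Hermitian form $\langle\,,\rangle$ on $E$. Following Li \cite{Li}, set
\[
B(x,y)=\int_G\langle gx,y\rangle\,dg\qquad(x,y\in E).
\]
We recall why this integral converges and is non-negative on the diagonal.

\begin{lem}\label{Li}
There are a function $F\in L^1(G)$ and a continuous seminorm $p$ on $E$ such that
\begin{equation}\label{bound}
|\langle gx,y\rangle|\leq F(g)\,p(x)\,p(y)\qquad(g\in G,\ x,y\in E).
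\end{equation}
The form $B$ descends to a continuous, $G'$-invariant, positive semi-definite Hermitian form on $\Theta(\pi)$.
\end{lem}

\begin{proof}
Let $r$ be the Witt index of $U$. For $s\in\BR^r$, let $a(s)\in G$ act with eigenvalues $e^{\pm s_i}$ on $r$ mutually orthogonal hyperbolic planes. For a suitable maximal compact subgroup $K$, each $g\in G$ lies in $Ka(s)K$ with $s_1\geq\dots\geq s_r\geq0$. Put $|s|=\sum_i s_i$.

In the mixed model attached to a maximal isotropic subspace of $U$, the vectors of $\omega$ are vector-valued Schwartz functions on $(U')^r$, and $a(s)$ acts by unitarily dilating the $i$-th variable by $e^{s_i}$. Therefore
\[
|\langle a(s)\varphi,\varphi'\rangle|\leq e^{-d'|s|/2}\,\|\varphi\|_{L^1}\|\varphi'\|_{L^\infty}.
\]
Let $\Xi$ be Harish-Chandra's function. Since $\pi^\vee$ is tempered, it has a continuous seminorm $q$ with $|\langle gv,v'\rangle|\leq\Xi(g)q(v)q(v')$ \cite{CHH,Su}. Thus \eqref{bound} holds with $F(g)=e^{-d'|s|/2}\,\Xi(g)$, where $p$ is the projective tensor product of $q$ and the seminorm $\sup_{\kappa\in K}(\|\kappa\varphi\|_{L^1}+\|\kappa\varphi\|_{L^\infty})$.

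Let $\rho$ be the half-sum of the positive roots. The density of the Haar measure is $O(e^{2\rho(s)})$, and $\Xi(a(s))=O((1+|s|)^ce^{-\rho(s)})$ for some $c$ \cite[Theorem 4.5.3]{Wa}. We have $\rho(s)\leq n|s|$ in case (A) and $\rho(s)\leq(n-\frac12)|s|$ in case (B). In both cases $\rho(s)-d'|s|/2\leq-|s|/2$, so $F$ is integrable.

It follows that $B$ is continuous. It is $G'$-invariant, and since $G$ is unimodular it is Hermitian and $G$-invariant in each variable. So it descends to $E_G$.

For positivity we use \cite[Theorem A.5]{HLS}. That theorem gives $\int_G\langle gx,x\rangle\,dg\geq0$ for a finite sum $x=\sum_i\varphi_i\otimes v_i$, where the $v_i$ are $K$-finite vectors in a tempered unitary representation and the $\varphi_i$ are $K$-finite vectors in a unitary representation with $\int_G|\langle g\varphi_i,\varphi_j\rangle|\,\Xi(g)\,dg<\infty$. We have just checked this condition, and such sums are dense in $E$.
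\end{proof}

\section{Irreducibility of the big theta lift}\label{s:irr}

\subsection{Desideratum I: irreducibility}
We keep the notation of \S\ref{s:theta} and \S\ref{s:Li}. The following statement contains Theorem~\ref{irr-intro}.

\begin{thm}\label{irr}
In cases \textup{(A)} and \textup{(B)}, we have $\Theta(\pi)=\theta(\pi)$ for every tempered $\pi\in\Irr(G)$.
\end{thm}

It rests on the next proposition.

\begin{pro}\label{key}
Let $x\in E$ satisfy $B(x,y)=0$ for all $y\in E$. Then $\ell(x)=0$ for every $\ell\in\Hom_G(E,\BC)$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{irr}, assuming Proposition~\ref{key}]
By Hahn--Banach, a vector $x$ as in the proposition has image zero in $E_G=\Theta(\pi)$. So the semi-definite form $B$ on $\Theta(\pi)$ is non-degenerate, hence positive definite. The Harish-Chandra module of $\Theta(\pi)$ is then unitarizable and of finite length, so it is semisimple. Since it has at most one irreducible quotient, it is zero or irreducible.
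\end{proof}

The rest of this section proves Proposition~\ref{key}.

\subsection{Passing to the stable range}
Put $k=d+1$ and $U'_k=X\oplus U'\oplus X^*$, where $X$ and $X^*$ are isotropic spaces of dimension $k$, dual to each other and orthogonal to $U'$. The pair $(U,U'_k)$ is again of kind (A) or (B). We write $G'_k$, $E_k$, $B_k$ and $\Theta_k(\pi)$ for the objects attached to it.

Let $P=M_PN_P$ be the stabilizer of $X$ in $G'_k$ and $M_P\overline N_P$ the stabilizer of $X^*$, with $M_P$ their common Levi subgroup. For $t>0$, let $a_t$ act on $X$, $U'$ and $X^*$ by $t$, $1$ and $t^{-1}$. In the metaplectic case, the groups $N_P$, $\overline N_P$ and $\{a_t\}$ lift uniquely to the cover. The elements $a_t$ are central in $M_P$. Conjugation by $a_t^{-1}$ has eigenvalues $t$ and $t^2$ on the Lie algebra of $\overline N_P$, so
\begin{equation}\label{contract}
a_t^{-1}\bar\nu a_t\longrightarrow1\quad\text{as }t\to0,
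\end{equation}
uniformly for $\bar\nu$ in compact subsets of $\overline N_P$.

The mixed model of the Weil representation (see \cite[\S4]{Li} or \cite[Chapter 2, II.7]{MVW}) identifies $E_k$ with the space $\CS(U^k,E)$ of $E$-valued Schwartz functions on $U^k=U\otimes X^*$. Its Hermitian form is $\int_{U^k}\langle z(u),y(u)\rangle\,du$. We need only three formulas from this model:
\begin{equation}\label{mixed}
(gz)(u)=g\cdot z(g^{-1}u),\qquad (a_tz)(u)=t^{dk/2}z(tu),\qquad (\nu z)(0)=z(0),
\end{equation}
for $z\in E_k$, $g\in G$ and $\nu\in N_P$.

\begin{lem}\label{represent}
For each $\Lambda\in\Hom_G(E_k,\BC)$ and $f\in C_c^\infty(G'_k)$, there is $y\in E_k$ such that
\[
\int_{G'_k}f(h)\,\Lambda(hz)\,dh=B_k(z,y)\qquad\text{for all }z\in E_k.
\]
\end{lem}

\begin{proof}
We first check that $B_k\neq0$. Choose $x_0\in E$ with $\langle x_0,x_0\rangle>0$, and $u_0\in U^k$ whose first $d$ entries form a basis of $U$. If $u$ and $g^{-1}u$ are both close to $u_0$, then $g$ is close to $1$, and so $\mathrm{Re}\,\langle gx_0,x_0\rangle>0$. Let $\varphi\in C_c^\infty(U^k)$ be non-negative, non-zero and supported close enough to $u_0$. Then
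\[
B_k(\varphi x_0,\varphi x_0)=\int_G\int_{U^k}\varphi(g^{-1}u)\,\varphi(u)\,\langle gx_0,x_0\rangle\,du\,dg
\]
has positive real part.

By Theorem~\ref{LM}, $\Theta_k(\pi)$ is irreducible. The radical of $B_k$ on it is a proper closed invariant subspace, hence zero. By Lemma~\ref{Li}, $B_k$ is therefore an invariant inner product on $\Theta_k(\pi)$. The functional $\Lambda$ factors through $\Theta_k(\pi)$. Apply Lemma~\ref{smoothing} and lift the resulting vector to $E_k$.
\end{proof}

\subsection{Descent from the stable range}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose $\varphi\in\CS(U^k)$ with $\varphi(0)=1$. Define $z\in E_k$ by $z(u)=\varphi(u)x$, and put $z_t=t^{-dk/2}a_tz$. Thus $z_t(u)=\varphi(tu)x$.

\smallskip
\emph{The first limit.} For any $y\in E_k$, we have by \eqref{mixed}
\[
B_k(z_t,y)=\int_G\int_{U^k}\varphi(tg^{-1}u)\,\langle gx,y(u)\rangle\,du\,dg.
\]
By \eqref{bound}, the integrand is bounded by $\|\varphi\|_{L^\infty}F(g)\,p(x)\,p(y(u))$, which is integrable on $G\times U^k$ and independent of $t$. Dominated convergence and Fubini's theorem give
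\begin{equation}\label{limit1}
\lim_{t\to0}B_k(z_t,y)=\int_{U^k}B(x,y(u))\,du=0.
\end{equation}

\smallskip
\emph{The second limit.} Define a continuous functional on $E_k$ by $\Lambda(y)=\ell(y(0))$. By \eqref{mixed}, it is invariant under $G$ and $N_P$, and $\Lambda(a_ty)=t^{dk/2}\Lambda(y)$.

Multiplication is a diffeomorphism from $N_P\times M_P\times\overline N_P$ onto an open subset $\Omega$ of $G'_k$. For $h=\nu\mu\bar\nu\in\Omega$, write $\mu(h)=\mu$. Since $a_t$ commutes with $\mu$, we have
\[
\Lambda(hz_t)=t^{-dk/2}\Lambda(\mu\bar\nu a_tz)=\Lambda\bigl(\mu\,(a_t^{-1}\bar\nu a_t)\,z\bigr).
\]
By \eqref{contract}, this tends to $\Lambda(\mu(h)z)$ as $t\to0$, uniformly on compact subsets of $\Omega$. Hence for every $f\in C_c^\infty(\Omega)$,
\begin{equation}\label{limit2}
\lim_{t\to0}\int_\Omega f(h)\,\Lambda(hz_t)\,dh=\int_\Omega f(h)\,\Lambda(\mu(h)z)\,dh.
\end{equation}

\smallskip
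\emph{Comparison.} By Lemma~\ref{represent}, the integral on the left of \eqref{limit2} equals $B_k(z_t,y)$ for some $y\in E_k$ that does not depend on $t$. By \eqref{limit1}, the right-hand side of \eqref{limit2} is therefore zero for every $f$. So the continuous function $h\mapsto\Lambda(\mu(h)z)$ vanishes on $\Omega$. Its value at $h=1$ is $\Lambda(z)=\ell(x)$.
\end{proof}

\section{Epsilon dichotomy and existence of the Fourier--Jacobi model}\label{s:FJ}

With Theorem~\ref{irr} in hand, the argument of \cite{GI16,At} applies over $\BR$.

\subsection{Desideratum II: an equality of multiplicities}

\begin{pro}\label{compare}
Let $V'$ be a quadratic space of dimension $2n+1$ and discriminant $1$, and put $V=V'\oplus L$. Let $\pi\in\Irr(\Sp(W))$ and $\sigma'\in\Irr(\SO(V'))$ be tempered, and let $\wt\pi$ correspond to $\sigma'$ under Theorem~\ref{AB}. Then
\[
m(\pi\boxtimes\wt\pi)=\dim\Hom_{\SO(V')}\bigl(\theta_V(\pi^\vee)\otimes\sigma',\BC\bigr).
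\]
\end{pro}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{compare}]
Suppose that $m(\pi\boxtimes\wt\pi)\neq0$ for some $\pi\in\Pi_\phi$ and $\wt\pi\in\Pi_{\wt\phi}$. Let $\sigma'\in\Pi_M(\SO(V'))$ correspond to $\wt\pi$, and put $V=V'\oplus L$ and $\sigma=\theta_V(\pi^\vee)|_{\SO(V)}$. By Proposition~\ref{compare}, $\Hom_{\SO(V')}(\sigma\otimes\sigma',\BC)\neq0$. In particular $\sigma\neq0$, and since $\pi^\vee\in\Pi_N$, Theorem~\ref{prasad}(1) gives $\sigma\in\Pi_{N_1}(\SO(V))$.

Thus $(V',\sigma,\sigma')$ is the triple singled out by Theorem~\ref{bessel}. We obtain $\eta_{\wt\pi}=\CJ_{\Fw'}(\sigma')=\eta_{N_1}$. Using \eqref{kaletha} and Theorem~\ref{prasad}(1), we also obtain
\[
\eta_\pi=\CJ_\Fw(\pi^\vee)\,\delta_N
=\bigl(\CJ_{\Fw_{-1}}(\sigma)\,\delta_{N_1}\bigr)\big|_{A_N^+}
=\CJ_{\Fw_1}(\sigma)\big|_{A_N^+}
=\eta_M\big|_{A_N^+}.
\]
This proves (2). Since the characters determine the representations, at most one pair has non-zero multiplicity.

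Conversely, let $(V',\sigma,\sigma')$ be the triple of Theorem~\ref{bessel}, put $V=V'\oplus L$, and let $\wt\pi\in\Pi_{\wt\phi}$ correspond to $\sigma'$. The packet $\Pi_\phi$ is stable under contragredients, so Theorem~\ref{prasad}(2) provides $\pi\in\Pi_\phi$ with $\sigma=\theta_V(\pi^\vee)|_{\SO(V)}$. Proposition~\ref{compare} gives $m(\pi\boxtimes\wt\pi)=1$, which proves (1).
\end{proof}

\subsection{The seesaw}
We use the diagram
\[
\xymatrix{
\Mp(W)\times_{\{\pm1\}}\Mp(W)\ar@{-}[d]\ar@{-}[dr] & \Or(V)\ar@{-}[d]\ar@{-}[dl]\\
\Sp(W) & \Or(V')\times\Or(L).
}
\]

\begin{proof}[Proof of Proposition~\ref{compare}]
Since $L$ is negative definite, we have $\omega_{W,V}\cong\omega_{V',W}\otimes\overline\omega_\psi$ as representations of $\Mp(W)\times\Or(V')$, with $\Or(V')$ acting trivially on the last factor.

Let $\tau$ be an extension of $\sigma'$ to $\Or(V')$. It is tempered. Every element of $\Or(V')$ is conjugate to its inverse \cite[Chapter 4, I.2]{MVW}, so $\tau$ and $\tau^\vee$ have the same character and are isomorphic. Consider the space
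\[
\Hom_{\Sp(W)\times\Or(V')}(\omega_{W,V}\otimes\pi\otimes\tau,\BC).
\]
Taking coinvariants first under $\Sp(W)$, or first under $\Or(V')$, gives two descriptions of it:
\[
\Hom_{\Or(V')}\bigl(\Theta_V(\pi^\vee)\otimes\tau,\BC\bigr)\cong
\Hom_{\Mp(W)}\bigl(\pi\otimes\Theta_W(\tau)\otimes\overline\omega_\psi,\BC\bigr).
\]
By Theorem~\ref{irr}, both big theta lifts equal the small ones. Moreover, $\overline\omega_\psi$ is the contragredient of the Casselman--Wallach representation $\omega_\psi$. Hence
\[
\Hom_{\Or(V')}\bigl(\theta_V(\pi^\vee)\otimes\tau,\BC\bigr)\cong
\Hom_{\Mp(W)}\bigl(\pi\otimes\theta_W(\tau),\omega_\psi\bigr).
\]

Now take the direct sum over the two extensions $\tau$. On the left, the two summands are the eigenspaces of $-1\in\Or(V')$ in $\Hom_{\SO(V')}(\theta_V(\pi^\vee)\otimes\sigma',\BC)$, where $-1$ acts through $\theta_V(\pi^\vee)$. On the right, Theorem~\ref{AB} says that $\theta_W(\tau)$ is $\wt\pi$ for one extension and zero for the other. Comparing dimensions proves the proposition, and with it Theorem~\ref{main}.
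\end{proof}

\begin{thebibliography}{MVW}

\bibitem[AB]{AB} J.~Adams and D.~Barbasch, \emph{Genuine representations of the metaplectic group}, Compositio Math. \textbf{113} (1998), 23--66.

\bibitem[At]{At} H.~Atobe, \emph{The local theta correspondence and the local Gan--Gross--Prasad conjecture for the symplectic-metaplectic case}, Math. Ann. \textbf{371} (2018), 225--295.

\bibitem[BS]{BS} Y.~Bao and B.~Sun, \emph{Coincidence of algebraic and smooth theta correspondences}, Represent. Theory \textbf{21} (2017), 458--466.

\bibitem[Ch]{Ch} C.~Chen, \emph{Multiplicity formula for induced representations: Bessel and Fourier--Jacobi models over Archimedean local fields}, arXiv:2308.02912.

\bibitem[CCZ]{CCZ} C.~Chen, R.~Chen and J.~Zou, \emph{Fourier--Jacobi models for real symplectic-metaplectic groups: the basic case}, arXiv:2601.09062.

\bibitem[CL]{CL} C.~Chen and Z.~Luo, \emph{The local Gross--Prasad conjecture over $\BR$: epsilon dichotomy}, arXiv:2204.01212.

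\bibitem[CZ]{CZ} R.~Chen and J.~Zou, \emph{Arthur's multiplicity formula for even orthogonal groups and unitary groups}, arXiv:2103.07956.

\bibitem[CHH]{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem[GGP]{GGP} W.~T.~Gan, B.~H.~Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012), 1--109.

\bibitem[GI14]{GI14} W.~T.~Gan and A.~Ichino, \emph{Formal degrees and local theta correspondence}, Invent. Math. \textbf{195} (2014), 509--672.

\bibitem[GI16]{GI16} W.~T.~Gan and A.~Ichino, \emph{The Gross--Prasad conjecture and local theta correspondence}, Invent. Math. \textbf{206} (2016), 705--799.

\bibitem[GW]{GW} Z.~Geng and K.~Wu, \emph{Multiplicity one property for Archimedean theta correspondence}, arXiv:2609.26630.

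\bibitem[GMS]{GMS} M.~Goffeng, B.~Mesland and M.~H.~\c{S}eng\"un, \emph{Theta correspondence via group $C^*$-algebras}, arXiv:2412.07501.

\bibitem[HLS]{HLS} M.~Harris, J.-S.~Li and B.~Sun, \emph{Theta correspondences for close unitary groups}, in: Arithmetic geometry and automorphic forms, Adv. Lect. Math. \textbf{19}, International Press, 2011, 265--307.

\bibitem[Ho]{Ho} R.~Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989), 535--552.

\bibitem[Kak]{Kak} H.~Kakuhama, \emph{Local theta correspondences and Langlands parameters for rigid inner twists}, preprint, 2024.

\bibitem[Kal]{Kal} T.~Kaletha, \emph{Genericity and contragredience in the local Langlands correspondence}, Algebra Number Theory \textbf{7} (2013), 2447--2474.

\bibitem[Ku86]{Ku86} S.~S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. \textbf{83} (1986), 229--255.

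\bibitem[Ku94]{Ku94} S.~S.~Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. \textbf{87} (1994), 361--401.

\bibitem[La]{La} R.~P.~Langlands, \emph{On the classification of irreducible representations of real algebraic groups}, in: Math. Surveys Monogr. \textbf{31}, Amer. Math. Soc., 1989, 101--170.

\bibitem[Li]{Li} J.-S.~Li, \emph{Singular unitary representations of classical groups}, Invent. Math. \textbf{97} (1989), 237--255.

\bibitem[LM]{LM} H.~Y.~Loke and J.~Ma, \emph{Invariants and $K$-spectrums of local theta lifts}, Compos. Math. \textbf{151} (2015), 179--206.

\bibitem[Lu]{Lu} Z.~Luo, \emph{A local trace formula for the local Gan--Gross--Prasad conjecture for special orthogonal groups}, arXiv:2009.13947.

\bibitem[Mo]{Mo} C.~M{\oe}glin, \emph{Correspondance de Howe pour les paires r\'eductives duales: quelques calculs dans le cas archim\'edien}, J. Funct. Anal. \textbf{85} (1989), 1--85.

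\bibitem[MVW]{MVW} C.~M{\oe}glin, M.-F.~Vign\'eras and J.-L.~Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. \textbf{1291}, Springer, 1987.

\bibitem[Pa]{Pa} A.~Paul, \emph{On the Howe correspondence for symplectic-orthogonal dual pairs}, J. Funct. Anal. \textbf{228} (2005), 270--310.

\bibitem[Sh]{Sh} D.~Shelstad, \emph{Tempered endoscopy for real groups III: inversion of transfer and $L$-packet structure}, Represent. Theory \textbf{12} (2008), 369--402.

\bibitem[Su]{Su} B.~Sun, \emph{Bounding matrix coefficients for smooth vectors of tempered representations}, Proc. Amer. Math. Soc. \textbf{137} (2009), 353--357.

\bibitem[Vo]{Vo} D.~A.~Vogan, \emph{The local Langlands conjecture}, in: Contemp. Math. \textbf{145}, Amer. Math. Soc., 1993, 305--379.

\bibitem[Wa]{Wa} N.~R.~Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988 and 1992.

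\bibitem[Xu]{Xu} H.~Xue, \emph{Fourier--Jacobi models for real unitary groups}, J. Funct. Anal. \textbf{287} (2024).

\end{thebibliography}

\end{document}
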